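\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\dv}{\nabla\cdot}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\large On the global $C^{1,\alpha}$ regularity for singular $N$-systems of the $p$-Laplacian type, with exponent independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the $p$-Laplacian system with $N$ unknowns and $n$ variables. For every $1<p\le 2$ and vanishing boundary data, we prove that the gradient is H\"older continuous up to the boundary with an exponent that depends on $p$ alone. For $2-1/\sqrt2<p\le2$ the exponent is explicit, and arbitrary $W^{2,q}$ boundary data, $q>n$, are allowed. The singular case $\mu=0$ is included. The main step is a Liouville theorem, proved by means of Gaussian averages.
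\end{abstract}

\section{Introduction}
The subject of this paper is the problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\dv\big((\mu^2+|\nabla u|^2)^{\frac{p-2}2}\nabla u\big)=f\ \text{ in }\Omega,\\[1mm]
u=g\ \text{ on }\pa\Omega,
\end{array}\right.
\end{equation}
where $1<p\le2$, $\mu\ge0$, $u=(u_1,\dots,u_N)$, and $\Omega\subset\R^n$ is bounded and of class $C^2$.

\begin{definition}
A \emph{weak solution} of \eqref{P} is a field $u\in g+W^{1,p}_0(\Omega)$ that satisfies the system in the sense of distributions. A field in $W^{1,p}_{loc}$ is \emph{$p$-harmonic} if it satisfies the system with $\mu=0$ and $f=0$.
\end{definition}

Beir\~ao da Veiga and Crispo \cite{BC} proved, for $g=0$ and a slightly different regularization in $\mu$, that $u\in W^{2,q}(\Omega)$ if $(2-p)C_2(q)<1$. Here $C_2(q)$ is the Calder\'on--Zygmund constant of $\Omega$. For $q>n$ this gives $u\in C^{1,1-n/q}(\overline\Omega)$. Since $C_2(q)$ grows linearly in $q$, the conclusion requires $2-p$ to be at most of order $1/n$.

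We show that the dimension is no obstruction. For each $p$ in the whole singular range there is an exponent $\alpha_0(p)>0$ that serves for all $n$, $N$ and $\Omega$ (Theorem \ref{T1}). This is new, to our knowledge, even in the interior. We also treat general boundary data on an interval of $p$ that is independent of $n$, $N$, $q$ and $\Omega$ (Theorem \ref{T2}).

Interior $C^{1,\alpha}$ regularity for systems is due to Uhlenbeck \cite{U} for $p\ge2$. For $p<2$ see \cite{To,AF,H}. The boundary result for $g=0$ is in \cite{CD,H}, and sharp conditions on $f$ and $\pa\Omega$ are in \cite{BCDS}. These proofs rest on De Giorgi--Nash--Moser estimates, and the resulting exponent depends on $n$. For scalar equations, the best exponent is known in the plane \cite{IM}, and precise results near $p=2$ were recently obtained in \cite{LL,near}. Global $L^2$ estimates for the derivatives of the stress are in \cite{CM,BCDM}.

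General boundary data are allowed in the scalar case by Lieberman \cite{L}. For systems, global $C^{1,\alpha}$ regularity with general data is a well known open problem; see the introduction of \cite{S}.

The proof keeps Uhlenbeck's alternative: either $|\nabla u|$ changes by a definite factor between two scales, or $u$ is almost affine. We measure both possibilities with Gaussian averages, for which the Poincar\'e, logarithmic Sobolev and hypercontractive inequalities do not involve $n$. A very high power of $|\nabla u|$ is used to single out a direction that $\nabla u$ takes on a set of definite measure. The Gaussian is then adapted to that direction.

Differentiating Gaussian averages with respect to the scale is familiar from Poon \cite{Po}. Passing from a Liouville theorem to an estimate follows Simon \cite{Si}. The proof of Theorem \ref{T2} is a Gaussian form of the method of Cordes \cite{Co} and Koshelev \cite{K}, combined with a reflection.

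\begin{remark}\rm
Two questions are not settled here. We do not prove, for $\mu=0$, that the $W^{2,q}$ estimate of \cite{BC} holds for all $1<p<2$ and all $q$. Nor do we treat general boundary data when $p\le2-1/\sqrt2$. Moreover, the exponent $\alpha_0(p)$ given by the proof is very small, and is not claimed to be sharp.
\end{remark}

\section{Notation and statement of the main results}
Let $n\ge2$ and $N\ge1$. The norms of $L^q(\Omega)$ and $W^{2,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{2,q}$, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm on $\overline\Omega$. Gradients are $N\times n$ matrices. Matrices and tensors carry the Euclidean norm $|\cdot|$ and scalar product. Repeated indices are summed.

Constants denoted by $c$ may depend on $n$, $N$ and the data. Constants denoted by $C$ depend only on a lower bound $p_0>1$ for $p$, and on any parameter shown as a subscript.

Problem \eqref{P} has a unique weak solution, by strict monotonicity. Our main result is as follows.

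\begin{theorem}\label{T1}
For every $p\in(1,2]$ there is $\alpha_0(p)\in(0,1)$, independent of $n$, $N$ and $\Omega$, with the following property. Let $\mu\ge0$, $g=0$, $f\in L^q(\Omega)$ with $q>n$, and
\[
0<\alpha<\alpha_0(p),\qquad \alpha\le1-n/q .
\]
Then the weak solution of \eqref{P} belongs to $C^{1,\alpha}(\overline\Omega)$, and
\begin{equation}\label{est}
\|u\|_{C^{1,\alpha}(\overline\Omega)}\le c\Big(\mu+\|f\|_q^{\frac1{p-1}}+\|g\|_{2,q}\Big),
\end{equation}
with $c$ independent of $\mu$, $f$ and $g$.
\end{theorem}

\begin{corollary}\label{cor}
For $1<p\le2$ and all $n$, $N$, every $p$-harmonic field belongs to $C^{1,\alpha}_{loc}$ for each $\alpha<\alpha_0(p)$.
\end{corollary}

\begin{theorem}\label{T2}
Let $2-1/\sqrt2<p\le2$, $\mu\ge0$, $q>n$, $f\in L^q(\Omega)$ and $g\in W^{2,q}(\Omega)$. Then the weak solution of \eqref{P} satisfies \eqref{est} whenever
\[
0<\alpha<1-\sqrt2\,(2-p),\qquad\alpha\le1-n/q .
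\]
If $\mu>0$, then $u\in W^{2,q}(\Omega)$.
\end{theorem}

\section{Proof of Theorems \ref{T1} and \ref{T2}. The case $\mu>0$.}
We use the following theorem, which is proved in Section \ref{SL}.

\begin{theorem}\label{Liou}
Let $1<p_0\le p\le2$, and let $u$ be $p$-harmonic with $|\nabla u(x)|\le c(1+|x|)^\alpha$.

i) There is $\alpha_0=\alpha_0(p_0)\in(0,1)$ such that, if $u$ is defined in $\R^n$ and $\alpha<\alpha_0$, then $u$ is affine.

ii) Let $\alpha<1-\sqrt2(2-p)$. If $u$ is defined in $\R^n$, then it is affine. The same holds if $u$ is defined in a half-space, is $C^1$ up to the boundary, and has linear boundary values.
\end{theorem}

\begin{proposition}\label{apr}
Let $0<\alpha\le1-n/q$. Assume either that $g=0$ and $\alpha<\alpha_0(p_0)$, or that $\alpha<1-\sqrt2(2-p_0)$. Then every solution $u\in W^{2,q}(\Omega)$ of \eqref{P}, with $\mu>0$ and $p\in[p_0,2]$, satisfies \eqref{est}, with $c$ independent of $p$.
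\end{proposition}

\begin{proof}
It is enough to prove
\begin{equation}\label{red}
[\nabla u]_\alpha\le c\Big(\mu+\|\nabla u\|_\infty+\|f\|_q^{\frac1{p-1}}+\|g\|_{2,q}\Big).
\end{equation}
Indeed $\|\nabla u\|_\infty\le\delta[\nabla u]_\alpha+c_\delta\|\nabla u\|_1$ for each $\delta>0$, and the energy estimate bounds $\|\nabla u\|_1$ by the right-hand side of \eqref{est}.

Suppose that \eqref{red} fails. By homogeneity there are solutions $u_j$, with exponents $p_j\to p$, for which the bracket is at most $1$ and $S_j=[\nabla u_j]_\alpha\to\infty$. Choose $x_j,y_j$, at distance $r_j>0$, with
\[
|\nabla u_j(x_j)-\nabla u_j(y_j)|\ge\lambda_j/2,\qquad\lambda_j:=S_jr_j^\alpha .
\]
Then $\lambda_j\le4$ and $r_j\to0$. We pass to subsequences freely. Put $z_j=x_j$ if ${\rm dist}(x_j,\pa\Omega)/r_j\to\infty$. Otherwise let $z_j$ be a nearest boundary point. With $P_j=\nabla u_j(z_j)$, set
\[
v_j(x)=\frac{u_j(z_j+r_jx)-u_j(z_j)-r_jP_jx}{\lambda_jr_j}.
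\]
The gradients $\nabla v_j$ vanish at $0$ and have H\"older seminorm at most $1$. So $v_j$ converges locally in $C^1$ to a field $v$, defined in $\R^n$ or in a closed half-space. It satisfies $|\nabla v(x)|\le|x|^\alpha$, and it is not affine.

In the second case $v=0$ on the boundary. In fact, the tangential derivatives of $u_j-g_j$ vanish on $\pa\Omega$. Hence $|(\nabla u_j(y)-P_j)\tau|\le c|y-z_j|^\alpha$ for every unit vector $\tau$ tangent at $y\in\pa\Omega$. The tangential derivatives of $v_j$ are therefore bounded by $c|x|^\alpha/S_j$.

Write $\mathbf a_j(P)=(\mu_j^2+|P|^2)^{(p_j-2)/2}P$ and $M_j^2=\mu_j^2+|P_j|^2+\lambda_j^2$. Then $-\dv\mathbf b_j(\nabla v_j)=\tilde f_j$, where
\[
\mathbf b_j(Q)=\frac{\mathbf a_j(P_j+\lambda_jQ)-\mathbf a_j(P_j)}{\lambda_jM_j^{p_j-2}},\qquad
\|\tilde f_j\|_{L^q}\le c\,\frac{r_j^{1-n/q}}{\lambda_j}\to0 .
\]

Assume first that $M_j/\lambda_j\to\infty$. Then $\mathbf b_j(Q)\to Q-(2-p)(\zeta\cdot Q)\zeta$ for some $|\zeta|\le1$. So $v$ solves a strongly elliptic system with constant coefficients. The standard interior and boundary estimates give $\sup_{B_R}|D^2v|\le cR^{\alpha-1}\to0$, a contradiction.

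Otherwise $P_j/\lambda_j\to P$ and $\mu_j/\lambda_j\to\bar\mu$. Then $U=v+Px$ solves the homogeneous system \eqref{P} with parameter $\bar\mu$. If there is a boundary and $g=0$, then $U$ vanishes on it, and we extend $U$ to a solution in $\R^n$ by odd reflection. In all cases the field $(U(x),\bar\mu x_{n+1})$, with $N+1$ components and $n+1$ variables, is $p$-harmonic. It is affine by Theorem \ref{Liou}, again a contradiction.
\end{proof}

Now fix $\mu>0$, $f$ and $g$, and take as $p_0$ the exponent in the statement of the theorem. Consider the set of $p\in[p_0,2]$ for which \eqref{P} has a solution in $W^{2,q}(\Omega)$. It contains $2$.

This set is open. The linearized operator is $\phi\mapsto\dv(\mathcal A\nabla\phi)$, with $\mathcal A\in W^{1,q}(\Omega)$ positive definite. By the $L^q$ theory of strongly elliptic systems \cite{ADN}, it is an isomorphism from $W^{2,q}\cap W^{1,q}_0$ onto $L^q$. So the implicit function theorem applies.

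The set is also closed. By Proposition \ref{apr}, the system written in non-divergence form is uniformly strongly elliptic, with equicontinuous coefficients. The same $L^q$ theory then bounds $\|u\|_{2,q}$.

Hence the set contains $p_0$. This proves both theorems for $\mu>0$.

\section{Proof of Theorems \ref{T1} and \ref{T2}. The case $\mu=0$.}
By \eqref{est}, the solutions $u_\mu$, $0<\mu\le1$, are bounded in $C^{1,\alpha}(\overline\Omega)$. A subsequence converges in $C^1(\overline\Omega)$ as $\mu\to0$. The limit satisfies \eqref{est} and solves \eqref{P} with $\mu=0$. By uniqueness it is the weak solution.

To prove Corollary \ref{cor}, let $u$ be $p$-harmonic near $\overline{B_2}$. Let $u_\mu$ solve \eqref{P} in $B_2$, with $f=0$ and $g=u$. These fields converge to $u$ in $W^{1,p}$. They are smooth in $B_2$, with gradients uniformly bounded in $B_1$ (see \cite{AF,H}). Put $d(x,y)=1-\max\{|x|,|y|\}$ and
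\[
S_\mu=\sup_{x,y\in B_1}d(x,y)^\alpha\,\frac{|\nabla u_\mu(x)-\nabla u_\mu(y)|}{|x-y|^\alpha}.
\]
If $S_\mu$ were unbounded, almost optimal pairs would satisfy $|x-y|/d(x,y)\to0$. The rescaling of Proposition \ref{apr}, with $\lambda=S_\mu(|x-y|/d(x,y))^\alpha$, would give a non-affine limit in $\R^n$. This was excluded above. So $S_\mu$ is bounded, and we let $\mu\to0$.

\section{The Liouville theorem. Proof and remarks.}\label{SL}
Put $\eps=2-p$ and $\sigma=p_0-1$, so that $0\le\eps\le1-\sigma$. Set
\[
w=|\nabla u|,\qquad\omega=\nabla u/w,\qquad\ell=\log w,
\]
with $\omega=0$ where $w=0$. By \cite{AF}, $u\in C^1\cap W^{2,2}_{loc}$, and $u$ is smooth where $w>0$. For an entire solution of polynomial growth, the Caccioppoli inequality shows that $\int_{B_R}|D^2u|^2$ grows polynomially. Since $D^2u=0$ a.e.\ where $w=0$, the system gives
\begin{equation}\label{nd}
\Delta u=\eps\,\omega\nabla w,\qquad|\Delta u|\le\eps|D^2u|\quad\text{a.e.}
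\end{equation}

We denote by $\gamma_\Sigma$ the centred Gaussian measure with covariance $\Sigma$, by $\gamma$ the standard one, and by $\|\cdot\|$ the norm of $L^2(\gamma)$. The Gaussian inequalities (G1)--(G4) are stated in the Appendix.

We let $u^t(x)=e^{-t}u(e^tx)$. A quantity evaluated at $t$ is always computed for $u^t$. Note that $\pa_t\nabla u^t=(x\cdot\nabla)\nabla u^t$.

\subsection{Proof of ii)}
Define
\[
M(t)=\int\nabla u^t\,d\gamma,\qquad X(t)=\|\nabla u^t-M(t)\|^2,\qquad H(t)=\|D^2u^t\|^2 .
\]
Let $u^t=\sum_k U_k$ be the Hermite expansion, so that $\cN U_k=kU_k$ for $\cN=-\Delta+x\cdot\nabla$. Put $V=\sum_{k\ge2}U_k$. Then
\[
X=\sum_{k\ge2}k\|U_k\|^2,\qquad H=\sum_{k\ge2}k(k-1)\|U_k\|^2\ge X .
\]
Integration by parts and Bessel's inequality give
\begin{equation}\label{Xp}
\tfrac12X'=H+\int\Delta u^t\cdot\cN V\,d\gamma,\qquad
|M'|=\Big|\int\Delta u^t\otimes x\,d\gamma\Big|\le\|\Delta u^t\| .
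\end{equation}
As $\|\cN V\|^2=\sum_{k\ge2} k^2\|U_k\|^2\le2H$, the inequality in \eqref{nd} yields
\[
X'\ge2(1-\sqrt2\,\eps)X .
\]
But $X(t)\le ce^{2\alpha t}$ for $t\ge0$. So $X=0$, and $u$ is affine. Only the inequality in \eqref{nd} and the growth bounds were used.

Now let $u$ be defined in $\{x_n>0\}$, with $u=Px$ on the boundary, and put $v=u-Px$. Tangential difference quotients of $v$ vanish on the boundary. So the difference quotient argument of \cite{AF} applies in tangential directions. Since $p\le2$ and $w$ grows polynomially, it bounds $\int_{B_R^+}|\nabla\pa_iv|^2$ polynomially for $i<n$.

By \eqref{nd}, $(1-\eps)|\pa_n^2v|\le c\sum_{i<n}|\nabla\pa_iv|$. Thus the odd extension of $v$ lies in $W^{2,2}_{loc}(\R^n)$, has the required growth, and satisfies $|\Delta v|\le\eps|D^2v|$. It is therefore affine.

\subsection{Almost affine solutions}
From now on $u$ is entire. For a matrix $\zeta$ with $|\zeta|\le1$ put
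\[
a_\zeta=I-\eps\,\zeta^T\zeta .
\]
Then $\sigma I\le a_\zeta\le I$ and $\det a_\zeta\ge\sigma$. In particular $\gamma_{a_\zeta}\le\sigma^{-1/2}\gamma$.

\begin{lemma}\label{dec}
There are $T_1,\eta>0$, depending only on $p_0$, such that $X(t)\le\eta^2|M(t)|^2$ implies
\[
X(t-T_1)\le X(t)/16,\qquad|M(t-T_1)|\ge|M(t)|/2 .
\]
\end{lemma}

\begin{proof}
Fix $K=K(p_0)$ with $(1-\sigma)\sqrt{1+1/K}\le1-\sigma/2$, and put $X_K=\sum_{k=2}^Kk\|U_k\|^2$. Then $\|\cN V\|\le\sqrt{(1+1/K)H}+\sqrt{KX_K}$. So \eqref{Xp} and Young's inequality give
\begin{equation}\label{hi}
X'\ge\tfrac\sigma2H-CX_K .
\end{equation}
We may assume that $t=0$ and that $\zeta:=M(0)$ has norm one. Let $T\ge1$. By \eqref{hi}, $X_K\le X$ and \eqref{Xp}, for $-T\le t\le0$ we have
\begin{equation}\label{back}
X(t)+\int_t^0H\,dt'+|M(t)-\zeta|^2\le C_TX(0)\le C_T\eta^2 .
\end{equation}

Put $\varphi=\zeta\cdot\nabla u$ and $h=\Delta u-\eps\zeta\nabla\varphi$. By \eqref{nd}, $|h|\le2|\omega-\zeta||D^2u|$. In the sense of distributions,
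\begin{equation}\label{lin}
\Delta u=\eps\zeta\nabla\varphi+h,\qquad a_\zeta\cdot D^2\varphi=\zeta\cdot\nabla h .
\end{equation}
Since $|\omega-\zeta|\le2\min\{1,|\nabla u-\zeta|\}$, H\"older's inequality with exponents $6$ and $2$ and \eqref{back} give
\begin{equation}\label{hs}
\int_{e^{-2T}}^1\|h\|_{L^{3/2}(\gamma_{\theta I})}\,d\theta\le C_T\,\eta^{1/3}X(0)^{1/2}.
\end{equation}

Write $[\phi]_{j,\Sigma}=D^j(\gamma_\Sigma*\phi)(0)$. By (G2) and a linear change of variables,
\begin{equation}\label{br}
|[\phi]_{j,\Sigma}|\le C_jR^{-j}\|\phi\|_{L^{3/2}(\gamma_{R^2I})}
\quad\text{if }\ \Sigma=R^2(I-\kappa\zeta^T\zeta),\ \ 0\le\kappa\le\eps .
\end{equation}
For $j\ge1$ a constant may be subtracted from $\phi$.

Let $r=e^t\in[e^{-T},1]$ and $\Sigma_\theta=r^2I+\theta a_\zeta$. This matrix has the form in \eqref{br}, with $R^2=r^2+\theta$. By \eqref{lin},
\[
[\varphi]_{j,r^2I}=[\varphi]_{j,\Sigma_{1-r^2}}-\frac12\int_0^{1-r^2}[\zeta\cdot\nabla h]_{j,\Sigma_\theta}\,d\theta .
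\]
Contraction with $\zeta$ does not increase norms. So \eqref{hs} and \eqref{br} give, for $1\le j\le K+1$,
\[
|[\varphi]_{j,r^2I}|\le(C+C_T\eta^{1/3})X(0)^{1/2}.
\]
Likewise,
\[
[\nabla u]_{j,r^2I}=[\nabla u]_{j,I}-\frac12\int_{r^2}^1[\nabla\Delta u]_{j,\theta I}\,d\theta ,
\]
and by \eqref{lin} the integrand is bounded by $|[\varphi]_{j+2,\theta I}|+|[h]_{j+1,\theta I}|$. Hence $[\nabla u]_{j,r^2I}$ obeys the same bound for $1\le j\le K-1$. If $C_T\eta^{1/3}\le1$, it follows from (G2) that
\[
X_K(t)=\sum_{j=1}^{K-1}\frac{r^{2j}}{j!}\,|[\nabla u]_{j,r^2I}|^2\le Ce^{2t}X(0),
\]
with $C$ independent of $T$.

Insert this in \eqref{hi}, use $H\ge X$, and integrate. We get $X(-T)\le Ce^{-\sigma T/2}X(0)$. Now choose $T=T_1$ large and then $\eta$ small. The bound on $M$ follows from \eqref{back}.
\end{proof}

\subsection{High powers of the gradient}
Let $0<\delta\le1/2$, to be chosen later, and put $m=\delta^{-6}$. Define $G=w^{m/2}$ and
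\[
E(t)=\int w^m\,d\gamma,\qquad D(t)=\int w^m\big(m|\nabla\omega|^2+m^2|\nabla\ell|^2\big)\,d\gamma .
\]
We will repeatedly use
\begin{equation}\label{sm}
\|\nabla G\|\le D^{1/2},\qquad\|G\nabla\omega\|+\|G\nabla\ell\|\le2\delta^3D^{1/2}.
\end{equation}

\begin{lemma}\label{gro}
One has $E'\ge\frac\sigma3D-2E$.
\end{lemma}

\begin{proof}
Let $J=\int\omega x\cdot\omega\nabla w^m\,d\gamma$. Writing $x=a_\omega x+\eps\,\omega^T\omega x$ and using \eqref{A4}, we find
\[
E'=\int x\cdot\nabla w^m\,d\gamma=\int\dv(a_\omega\nabla w^m)\,d\gamma+\eps J\ge\frac\sigma2D+\eps J .
\]
Integrating $J$ by parts with \eqref{A5} gives
\[
\Big(1-\frac pm\Big)J=\int w^m(|\omega x|^2-1)\,d\gamma-\frac{E'}m\ge-E-\frac{E'}m .
\]
Hence $(1+\frac\eps{m-p})E'\ge\frac\sigma2D-2E$. The factor on the left lies in $[1,3/2]$.
\end{proof}

Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. For $|\zeta|=1$ put
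\[
\chi=\chi_0\big(|\omega-\zeta|^2/\delta^2\big),\qquad F_\zeta(t)=\int(G\chi)^2\,d\gamma_{a_\zeta}.
\]
The density of $\gamma_{a_\zeta}$ with respect to $\gamma$ is at least $e^{-|\zeta x|^2/(2\sigma)}$, and $\|\zeta x\|=1$. So, for $\phi\ge0$ and $L>0$,
\begin{equation}\label{ac}
\int\phi\,d\gamma\le e^{L^2/(2\sigma)}\int\phi\,d\gamma_{a_\zeta}+\frac{\|\phi\|}L .
\end{equation}

The next lemma selects the direction $\zeta$.

\begin{lemma}\label{pha}
Let $\Lambda=9/\sigma$. There are $\vartheta,\delta_0\in(0,1)$, depending only on $p_0$, with the following property. If $\delta\le\delta_0$, $E(t)=1$ and $D(t)\le\Lambda$, then $F_\zeta(t)\ge\vartheta$ for some $\zeta$ with $|\zeta|=1$.
\end{lemma}

\begin{proof}
For $z\in\R^{Nn}$ let $\phi_z(\omega)=c\,e^{-|z-\omega|^2/\delta^4}$, normalized by $\int\phi_z^2\,dz=1$. Then
\[
\int\phi_z(\omega)\phi_z(\omega')\,dz=e^{-|\omega-\omega'|^2/(2\delta^4)},\qquad
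\int|\nabla_x\phi_z(\omega)|^2dz=\delta^{-4}|\nabla\omega|^2 .
\]
The nonnegative functions $G_z=G\phi_z(\omega)$ therefore satisfy
\[
\int\|G_z\|^2dz=1,\qquad\int\|\nabla G_z\|^2dz=\|\nabla G\|^2+\delta^{-4}\|G\nabla\omega\|^2\le\Lambda .
\]
Apply (G3) to each $G_z$, and then Jensen's inequality for the probability measure $\|G_z\|^2dz$. This yields
\[
\iint G(x)G(y)\,e^{-|\omega(x)-\omega(y)|^2/(2\delta^4)}\,d\gamma(x)\,d\gamma(y)
=\int\Big(\int G_z\,d\gamma\Big)^2dz\ge e^{-2\Lambda}.
\]
Since $\int G\,d\gamma\le1$, there is a point $y$ with $w(y)>0$ such that $\zeta=\omega(y)$ satisfies
\[
\int G\,e^{-|\omega-\zeta|^2/(2\delta^4)}\,d\gamma\ge e^{-2\Lambda}.
\]
The set where $|\omega-\zeta|>\delta/2$ contributes at most $e^{-1/(8\delta^2)}$. So $\int G\chi\,d\gamma\ge\frac12e^{-2\Lambda}$ if $\delta$ is small. We conclude by \eqref{ac}, with $L=4e^{2\Lambda}$, and the Cauchy--Schwarz inequality.
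\end{proof}

For the Gaussian adapted to $\zeta$, the loss in Lemma \ref{gro} becomes small.

\begin{lemma}\label{mon}
For every $\zeta$ with $|\zeta|=1$,
\[
F_\zeta'\ge\sigma\int|\nabla(G\chi)|^2\,d\gamma_{a_\zeta}-C\delta\,(E+D).
\]
\end{lemma}

\begin{proof}
Put $Q=(E+D)^{1/2}$ and $\xi=a_\zeta^{-1}x$. Then $\int Z\cdot\xi\,d\gamma_{a_\zeta}=\int\dv Z\,d\gamma_{a_\zeta}$ for vector fields $Z$, and
\[
|\xi-x|\le|\zeta\xi|\le|\zeta x|/\sigma .
\]
Apply (G4) to $G\zeta$, $G\omega$ and $G\chi(\omega-\zeta)$. Use \eqref{sm}, the bound $|\dv\omega|\le|\nabla\ell|$ from \eqref{A2}, and the fact that $|\omega-\zeta|\le\delta$ on the support of $\chi$. After replacing $x$ by $\xi$ we obtain
\begin{equation}\label{sk}
\|G\,\zeta\xi\|+\|G\,\omega\xi\|\le CQ,\qquad\|G\chi\,(\omega-\zeta)\xi\|\le C\delta Q .
\end{equation}
All error terms below are estimated with $\gamma_{a_\zeta}\le C\gamma$. We have
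\[
F_\zeta'=\int\chi^2\,x\cdot\nabla w^m\,d\gamma_{a_\zeta}+\int w^m\,x\cdot\nabla\chi^2\,d\gamma_{a_\zeta}=:I_1+I_2 .
\]

In $I_1$ write
\[
x=a_\omega\xi+\eps\,\omega^T(\omega-\zeta)\xi+\eps\,(\omega-\zeta)^T\zeta\xi .
\]
By \eqref{sk}, the last two terms contribute at most $C\delta Q^2$ in absolute value. The first contributes $\int\dv(\chi^2a_\omega\nabla w^m)\,d\gamma_{a_\zeta}$. Since $|\nabla\chi|\le C|\nabla\omega|/\delta$, \eqref{A4} and \eqref{sm} give
\[
I_1\ge2\sigma\int\chi^2|\nabla G|^2\,d\gamma_{a_\zeta}-C\delta Q^2
\ge\sigma\int|\nabla(G\chi)|^2\,d\gamma_{a_\zeta}-C\delta Q^2 .
\]

In $I_2$, replacing $x$ by $\xi$ costs at most $C\delta^{-1}\|G\nabla\omega\|\,\|G\zeta\xi\|\le C\delta Q^2$. Let $\Psi(\omega)$ be the gradient of $\chi^2$, regarded as a function of $\omega$ on the unit sphere, and let $\Psi_k$ be its columns. Then
\[
\pa_i\chi^2=\Psi\cdot\pa_i\omega,\quad\Psi\cdot\omega=0,\quad|\Psi|\le C\delta^{-1},\quad|\nabla\Psi|\le C\delta^{-2}|\nabla\omega| .
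\]
Test \eqref{A3} with $w^{m-p+1}\Psi_k$ times the density of $\gamma_{a_\zeta}$. This gives
\begin{multline*}
\int w^m\,\xi\cdot\nabla\chi^2\,d\gamma_{a_\zeta}
=\eps\int w^m\,\omega\xi\cdot\Psi\nabla\ell\,d\gamma_{a_\zeta}\\
+\int w^m\,Z_{ik}\cdot\big((m-p+1)\,\pa_i\ell\,\Psi_k+\pa_i\Psi_k\big)\,d\gamma_{a_\zeta}.
\end{multline*}
Here $|Z|\le|\nabla\omega|+2|\nabla\ell|$. By \eqref{sm} and \eqref{sk}, the right-hand side is at most $C\delta^{-2}\delta^3Q^2$ in absolute value. Thus $|I_2|\le C\delta Q^2$.
\end{proof}

\subsection{Proof of i)}
We will choose $T\ge T_1$ large and then $\delta$ small, both depending only on $p_0$. We set $\alpha_0=1/(mT)$. Let $\alpha<\alpha_0$, and let $u$ be non-constant.

We have $E(t)e^{-t/T}\to0$ as $t\to\infty$. So there are arbitrarily large $t_0$ at which this function attains its maximum over $[t_0,\infty)$. Fix such a $t_0$, and multiply $u$ by a constant so that $E(t_0)=1$. Then $E'(t_0)\le1$, and $E\le e$ on $I=[t_0,t_0+T]$. By Lemma \ref{gro},
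\[
D(t_0)\le\Lambda,\qquad\int_I(E+D)\,dt\le CT .
\]
Lemma \ref{pha} provides $\zeta$ with $F_\zeta(t_0)\ge\vartheta$. Also $F_\zeta\le C$ on $I$. Take $\delta$ so small that $C\delta T\le\vartheta/2$, and integrate Lemma \ref{mon}. We obtain $F_\zeta\ge\vartheta/2$ on $I$, and a value $t_1\in I$ at which
\[
\int|\nabla(G\chi)|^2\,d\gamma_{a_\zeta}\le C/T .
\]

By (G1), at $t=t_1$ the variance of $G\chi$ with respect to $\gamma_{a_\zeta}$ is at most $C/T$. For large $T$ its mean is therefore at least $\sqrt\vartheta/2$. By Chebyshev's inequality, $(G\chi)^2\ge\vartheta/16$ outside a set $B$ with $\gamma_{a_\zeta}(B)\le C/T$. Outside $B$ we then have
\[
|\omega-\zeta|\le\delta,\qquad w\ge(\vartheta/16)^{1/m}\ge1-C/m .
\]
Moreover $\binom m2(w-1)_+^2\le w^m$, so $\|(w-1)_+\|\le C/m$. It follows that
\[
\|\nabla u^{t_1}-\zeta\|^2\le C\big(\gamma(B)+\delta^2\big).
\]
By \eqref{ac}, $\gamma(B)$ is as small as we wish if $T$ is large, uniformly in $n$, $N$ and $\zeta$. So $T$ and $\delta$ can be fixed, in terms of $p_0$ only, in such a way that
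\[
X(t_1)\le\eta^2|M(t_1)|^2 .
\]

This inequality does not depend on the normalization of $u$, and it holds for arbitrarily large $t_1$. By Lemma \ref{dec} it persists at $t_1-jT_1$ for every $j\ge0$, and $X(t_1-jT_1)\le16^{-j}X(t_1)$. Take $j=\lfloor t_1/T_1\rfloor$, and use $X'\ge-CX$, which follows from \eqref{hi}. We get
\[
X(0)\le C\,16^{-t_1/T_1}X(t_1)\le c\,16^{-t_1/T_1}e^{2\alpha t_1}.
\]
Since $\alpha<1/T_1$, the right-hand side tends to zero as $t_1\to\infty$. Hence $X(0)=0$, and $u$ is affine. \qed

\begin{remark}\rm
The singular range enters in two ways. The inequality $\eps<1$ gives the coercivity \eqref{hi} on high Hermite modes, wherever $\nabla u$ may vanish. The inequality $\eps\ge0$ makes every adapted Gaussian dominated by the standard one.
\end{remark}

\section{Appendix}
We first derive the pointwise identities used above. They hold where $w>0$. Let $\omega_i\in\R^N$ be the columns of $\omega$. The symmetry of the second derivatives reads
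\begin{equation}\label{A1}
\pa_i\omega_k+\pa_i\ell\,\omega_k=\pa_k\omega_i+\pa_k\ell\,\omega_i .
\end{equation}
The system $\pa_i(w^{p-1}\omega_i)=0$ reads
\begin{equation}\label{A2}
\dv\omega=-(p-1)\,\omega\nabla\ell .
\end{equation}
Differentiating the system with respect to $x_k$ and using \eqref{A1}, we get
\begin{equation}\label{A3}
\pa_i(w^{p-1}Z_{ik})=0,\qquad Z_{ik}=\pa_i\omega_k+\pa_i\ell\,\omega_k-\eps\,\pa_k\ell\,\omega_i .
\end{equation}
Since $|\omega|=1$, one has $\omega_k\cdot Z_{ik}=(a_\omega\nabla\ell)_i$. By \eqref{A1}, also
\[
Z_{ik}\cdot(\pa_i\omega_k+\pa_i\ell\,\omega_k)=|\nabla\omega|^2+(p-1)|\nabla\ell|^2 .
\]
Multiplying \eqref{A3} by $w\omega_k$ thus gives Uhlenbeck's identity
\[
\dv(w^pa_\omega\nabla\ell)=w^p\big(|\nabla\omega|^2+(p-1)|\nabla\ell|^2\big).
\]
For $m\ge4$ it implies
\begin{equation}\label{A4}
\dv(a_\omega\nabla w^m)\ge w^m\Big(m|\nabla\omega|^2+\frac\sigma2\,m^2|\nabla\ell|^2\Big).
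\end{equation}
Finally, multiplying \eqref{A1} by $\omega_i$ gives $\omega_i\cdot\pa_i\omega_k=\pa_k\ell-(\omega^T\omega\nabla\ell)_k$. Together with \eqref{A2}, this yields
\begin{equation}\label{A5}
\dv(\omega^T\omega x)=1+x\cdot\nabla\ell-p\,\omega x\cdot\omega\nabla\ell .
\end{equation}

The integrations by parts in Section \ref{SL} are not affected by the set $\{w=0\}$. To see this, insert a cut-off function of $w/\tau$ vanishing near $w=0$. The additional integrands are supported in $\{0<w<2\tau\}$. They are bounded by a polynomial in $|x|$ times $w^{m-2}(|D^2u|^2+w^2)$, so they disappear as $\tau\to0$.

We end with the Gaussian inequalities; see \cite{G,Nu}. They hold in every dimension, and (G2) holds for fields with any number of components.

\medskip\noindent
(G1) If $\Sigma\le I$, the variance of $\phi$ with respect to $\gamma_\Sigma$ is at most $\int|\nabla\phi|^2d\gamma_\Sigma$.

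\medskip\noindent
(G2) The $j$-th Hermite component $\phi_j$ of $\phi$ satisfies
\[
(j!)^{-1/2}|D^j(\gamma*\phi)(0)|=\|\phi_j\|\le2^{j/2}\|\phi\|_{L^{3/2}(\gamma)} .
\]
The inequality is the dual form of Nelson's hypercontractive estimate.

\medskip\noindent
(G3) If $\phi\ge0$ and $\phi\not\equiv0$, then
\[
\Big(\int\phi\,d\gamma\Big)^2\ge\|\phi\|^2\exp\big(-2\|\nabla\phi\|^2/\|\phi\|^2\big).
\]
Indeed, for $\|\phi\|=1$, Jensen's inequality and the logarithmic Sobolev inequality give $-2\log\int\phi\,d\gamma\le\int\phi^2\log\phi^2\,d\gamma\le2\|\nabla\phi\|^2$.

\medskip\noindent
(G4) For a matrix field $B$ one has $\|Bx\|\le\|B\|+\|\nabla B\|+\|\dv B\|$. This follows from the identity
\[
\|Bx-\dv B\|^2=\|B\|^2+\int\pa_iB_k\cdot\pa_kB_i\,d\gamma ,
\]
where $B_k$ are the columns of $B$.

\end{document}
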